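\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\LL}{\mathbb L}
\newcommand{\SSE}{\mathrm{SSE}}\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Ncy}{N^{\mathrm{cy}}}
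\newcommand{\Nil}{\widetilde{\mathrm{Nil}}}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ob}{\operatorname{ob}}\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The homotopy type of the space of strong shift equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary ring $R$, we determine the homotopy type of Wagoner's space $\SSE(R)$ of strong shift equivalences, that is, of the cyclic nerve of the category of matrices over $R$. Every homotopy fibre of the map to the space $\SE(R)$ of shift equivalences is the reduced $K$-theory space of nilpotent endomorphisms, and the fibration is pulled back from the $K$-theory of $R[s,s^{-1}]$. It follows that $\pi_n\SSE(R)\cong NK_{n+1}(R)$ for $n\geq 2$, and that the map is a homotopy equivalence exactly when $NK_n(R)=0$ for all $n\geq1$. This extends a theorem of Wagoner on principal ideal domains and a theorem of Boyle--Schmieding on path components.

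\noindent The main tool is an additivity theorem for the cyclic nerve which holds before any group completion. Its proof attaches a contractible space, built from a poset, to each simplex.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main results}

\subsection*{Introduction}
Strong shift equivalence originates in Williams' work on the classification of shifts of finite type \cite{Wil}. Two square matrices $A$ and $B$, possibly of different sizes, are joined by an \emph{elementary strong shift equivalence} when
\[A=UV,\qquad B=VU,\]
and \emph{strong shift equivalence} is the equivalence relation so generated. Over the nonnegative integers it describes conjugacy of the associated shifts. Williams also considered the coarser and more tractable relation of \emph{shift equivalence}. Over a ring $R$, this amounts to isomorphism of the \emph{dimension modules} $G(A)=R^k[s^{-1}]$, where $s$ acts on $R^k$ by the matrix $A$.

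Wagoner turned the two relations into spaces $\SSE(R)$ and $\SE(R)$ \cite{WagT,WagH}, which record the ways in which two matrices are equivalent and the relations among these. For zero-one matrices, the fundamental groups of the first space are the automorphism groups of shifts of finite type, and the space $\SSE(\Z)$ is the setting of the Kim--Roush counterexample to Williams' conjecture; see \cite{WagS,BSsurvey}. The space $\SE(R)$ is well understood: its components are the classifying spaces of the groups $\Aut G(A)$. The space $\SSE(R)$ is a cyclic nerve, and as such it also occurs in trace methods, as an unstable form of topological Hochschild homology \cite{Kal20,HNS}.

Wagoner's algebraic shift equivalence problem \cite[Problem 2.14]{WagS} asks for which rings the comparison map
\[\gamma\colon\SSE(R)\longrightarrow\SE(R)\]
is injective on path components. It was answered in $K$-theoretic terms by Boyle and Schmieding \cite{BS}: the strong shift equivalence classes within the shift equivalence class of $A$ correspond to the elements of a quotient $NK_1(R)/E(A,R)$. In positive degrees, the best result we know of is Wagoner's theorem that $\gamma$ is a homotopy equivalence when $R$ is a principal ideal domain \cite{WagH}. This leaves the higher-dimensional form of the problem: for which rings is $\gamma$ a homotopy equivalence, and what is the homotopy type of $\SSE(R)$ when it is not? We answer both questions for all rings.

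\subsection*{Main results}
Let $R$ be a unital ring, not necessarily commutative. Write $\Nil(R)$ for the reduced connective $K$-theory spectrum of nilpotent endomorphisms of finitely generated projective $R$-modules. Its homotopy groups are $\pi_n\Nil(R)\cong NK_{n+1}(R)$ for $n\geq0$, where $NK_n(R)$ is the kernel of the map $K_n(R[t])\to K_n(R)$ given by $t\mapsto 0$.

\begin{theorem*}[Theorems \ref{nil} and \ref{fibre}]
The subcomplex of $\SSE(R)$ spanned by the nilpotent matrices is homotopy equivalent to $\Omega^\infty\Nil(R)$. For every square matrix $A$, the assignment $N\mapsto A\oplus N$ identifies this subcomplex with the homotopy fibre of $\gamma$ over $A$.
\end{theorem*}

The first assertion describes all the groups $NK_n(R)$, $n\geq1$, by means of nilpotent matrices and their factorizations, with no plus construction or group completion. We also determine how the fibres are assembled. Let $C(R)$ be the cofibre of the map $K(R)\to K(R[s])$ obtained by letting $s$ act as zero.

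\begin{theorem*}[Theorem \ref{square}]
There is a homotopy cartesian square
\[\begin{tikzcd}
\SSE(R)\arrow[r]\arrow[d,"\gamma"']&\Omega^\infty C(R)\arrow[d]\\
\SE(R)\arrow[r]&\Omega^\infty K(R[s^{\pm1}]),
\end{tikzcd}\]
whose lower map sends a matrix to the class of its dimension module.
\end{theorem*}

\begin{corollary*}[Corollaries \ref{groups} and \ref{criterion}]
For every square matrix $A$ one has $\pi_n(\SSE(R),A)\cong NK_{n+1}(R)$ for $n\geq2$, and there is an exact sequence
\[0\to NK_2(R)\to\pi_1(\SSE(R),A)\to\Aut G(A)\to NK_1(R).\]
The map $\gamma$ is a homotopy equivalence if and only if $NK_n(R)=0$ for all $n\geq1$. This is the case for every regular Noetherian ring.
\end{corollary*}

For a principal ideal domain we recover Wagoner's theorem, and on path components we recover that of Boyle--Schmieding; neither is used in the proof. Over $\Z[C_2]$ the two relations coincide but the fundamental groups differ, and over the rational dual numbers all the homotopy groups of $\SSE(R)$ are infinite (Example \ref{examples}).

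\subsection*{Strategy}
A simplex of $\SSE(R)$ is a cyclic diagram $X_0\to\dots\to X_n\to X_0$ of modules, which we call a cycle. The proof has two steps.

The first step is the following additivity statement.

\begin{theorem*}[Theorem \ref{additivity}]
The space of extensions of a nilpotent cycle by an arbitrary cycle is weakly equivalent to the space of split extensions. The same holds with the two ends exchanged.
\end{theorem*}

To prove it, we let the quotient fall behind the subobject as both travel around the cycle. Each full turn of delay multiplies the off-diagonal entries by the endomorphism of the quotient, so that after enough turns they vanish. The possible delays form a poset, which gives a contractible space for each simplex and hence a coherent homotopy. This is close in spirit to the argument by which trace invariance implies additivity for invariants with values in a stable category \cite[\S5.2]{Kal15}, \cite{HNS}; here nilpotence takes the place of stability. Additivity allows us to deloop the space of nilpotent cycles by Waldhausen's construction, and so to identify it.

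The second step compares an arbitrary fibre of $\gamma$ with the nilpotent one. Over each finite subcomplex of the fibre we construct a mapping cylinder, which is at once an extension of the given cycle by a nilpotent one and an extension of a nilpotent cycle by $A$. Additivity then does the rest.

\subsection*{Outline}
\begin{enumerate}
\item Section \ref{s1} recalls cyclic nerves, Wagoner's spaces and the results we need from $K$-theory, and fixes notation.
\item Section \ref{s2} constructs the homotopies and proves additivity.
\item Section \ref{s3} identifies the space of nilpotent cycles.
\item Section \ref{s4} constructs the cylinder and computes the fibres of $\gamma$.
\item Section \ref{s5} establishes the cartesian square and draws the consequences.
\end{enumerate}

\section{Recollections: cyclic nerves and shift equivalence}\label{s1}

\subsection{Cycles}
For $n\geq0$, let $\LL_n=\Z\times[n]$ with the lexicographic order and the automorphism $T(k,i)=(k+1,i)$. We identify $[n]$ with $\{0\}\times[n]$. An \emph{$n$-cycle} in a small category $\cC$ is a functor $X\colon\LL_n\to\cC$ with $XT=X$, and we write $x_{pq}\colon X_p\to X_q$ for its structure maps. It is the same thing as a chain $X_0\to\dots\to X_n$ together with a \emph{return map} $w=x_{n,T0}\colon X_n\to X_0$.

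The $n$-cycles and the $T$-invariant natural transformations form a category $\cC_n$. As $\LL_n$ is cosimplicial in $n$, we obtain a simplicial category $\cC_\bullet$. For $\alpha\colon[m]\to[n]$, the cycle $\alpha^*X$ has the restricted chain and the return map $x_{0,\alpha(0)}\,w\,x_{\alpha(m),n}$. The \emph{cyclic nerve} is the simplicial set $\Ncy\cC=\ob\cC_\bullet$.

The maps $x_{p,Tp}$ form an endomorphism $s$ of $X$, which commutes with all morphisms of cycles. The vertices of the simplex $X$ are the endomorphisms $(X_i,s)$.

The following facts are standard. We write $i\cC$ for the groupoid of isomorphisms of $\cC$.

\begin{lemma}\label{invariance}\hfill
\begin{enumerate}
\item Naturally isomorphic functors induce homotopic maps of cyclic nerves.
\item The inclusion of objects $|\Ncy\cC|\to|i\cC_\bullet|$ is a weak equivalence.
\item If $\cC\subseteq\cC'$ is full and every object of $\cC'$ is a retract of an object of $\cC$, then $\Ncy\cC\to\Ncy\cC'$ is a weak equivalence.
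\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Ncy$ preserves products, and it takes the contractible groupoid on two objects to a contractible simplicial set. This gives (1). In nerve degree $m$, the target in (2) is the cyclic nerve of the category of strings of $m$ isomorphisms in $\cC$. That category is equivalent to $\cC$, so (2) follows from (1).

For (3), choose maps $u\colon X\to DX$ and $r\colon DX\to X$ with $DX\in\cC$ and $ru=\id$, taking identities when $X\in\cC$. The rule $D(f)=ufr$ preserves composition, so it gives a retraction $D\colon\Ncy\cC'\to\Ncy\cC$ of the underlying semisimplicial sets. The cycles
\[X_0\to\dots\to X_j\xrightarrow{u}DX_j\to\dots\to DX_n\xrightarrow{wr}X_0,\qquad 0\leq j\leq n,\]
form a semisimplicial homotopy between the identity and $D$.
\end{proof}

\subsection{Wagoner's spaces}
An $n$-simplex of $\SSE(R)$ consists of square matrices $A_0,\dots,A_n$ and, for $i<j$, matrices $U_{ij},V_{ji}$ with $A_i=U_{ij}V_{ji}$ and $A_j=V_{ji}U_{ij}$. For $i<j<k$ they are required to satisfy the \emph{triangle identities}
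\[U_{ij}U_{jk}=U_{ik},\qquad U_{jk}V_{ki}=V_{ji},\qquad V_{ki}U_{ij}=V_{kj}.\]
Let matrices act on row vectors. Setting $x_{ij}=U_{ij}$ and $x_{j,Ti}=V_{ji}$ identifies $\SSE(R)$ with the cyclic nerve of the category of modules $R^k$, $k\geq1$. By Lemma \ref{invariance}(3) we may replace it with $\Ncy\cP$, where $\cP$ is a small model for the category of finitely generated projective left $R$-modules.

We regard an endomorphism $(X,s)\in\cP_0$ as an $R[s]$-module and put $G(X)=X[s^{-1}]$. The functor $G$ is exact, and $G(X)=0$ if and only if $s$ is nilpotent on $X$. There is an exact sequence of $R[s]$-modules
\begin{equation}\label{resolution}
0\to R[s]\otimes_RX\xrightarrow{\ s\otimes1-1\otimes s\ }R[s]\otimes_RX\to X\to0.
\end{equation}
In particular $X$ is finitely presented over $R[s]$, and therefore
\begin{equation}\label{hom}
\Hom_{R[s^{\pm1}]}(G(X),G(Y))=\Hom_{R[s]}(X,Y)[s^{-1}].
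\end{equation}
Thus $u\colon X\to Y$ is a \emph{shift equivalence}, meaning that $vu=s^\ell$ and $uv=s^\ell$ for some $R[s]$-linear $v$ and some $\ell$, exactly when $G(u)$ is invertible.

The space $\SE(R)$ is the nerve of the category of square matrices and shift equivalences, and $\gamma$ forgets the matrices $V_{ji}$. Let $\cG$ be the groupoid whose objects are those of $\cP_0$ and whose morphisms are the $R[s^{\pm1}]$-linear isomorphisms $G(X)\to G(Y)$. The next fact is due to Wagoner; we include the short proof.

\begin{lemma}
The functor $G$ induces a weak equivalence $\SE(R)\to N\cG$.
\end{lemma}

\begin{proof}
Every object of $\cG$ is isomorphic to a matrix, by adding a complement on which $s=0$. For a matrix $P$, the comma category of pairs $(X,\psi\colon G(X)\cong G(P))$ is filtered by \eqref{hom}. Indeed, any two objects map to $(P,s^{-j})$ for large $j$, and any two parallel arrows are equalized by a power of $s$. Quillen's Theorem A \cite{Qui} applies.
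\end{proof}

From now on $\gamma$ denotes the map $\Ncy\cP\to N\cG$ which sends a cycle to the string of isomorphisms $G(X_0)\to\dots\to G(X_n)$.

\subsection{$K$-theory}
For an exact category $\cE$, we write $K(\cE)$ for its connective $K$-theory spectrum. We use Waldhausen's model \cite{Wal}, in which
\begin{equation}\label{sdot}
|\ob S_\bullet\cE|\xrightarrow{\ \simeq\ }|iS_\bullet\cE|\simeq\Omega^\infty\Sigma K(\cE);
\end{equation}
the first equivalence is the corollary to \cite[Lemma 1.4.1]{Wal}. By Quillen's additivity theorem, a short exact sequence of exact functors $f'\to f\to f''$ gives $f_*=f'_*+f''_*$ on $K$-groups \cite{Qui}. By his resolution theorem, the $K$-theory of a ring can be computed from the modules having a finite resolution by finitely generated projectives. In view of \eqref{resolution}, this gives a map $K(\cP_0)\to K(R[s])$.

Let $\cN_0\subseteq\cP_0$ be the exact category of nilpotent endomorphisms and let $z\colon\cP\to\cN_0$ be the functor $M\mapsto(M,0)$. The spectrum $\Nil(R)$ is the cofibre of $z\colon K(R)\to K(\cN_0)$.

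\begin{theorem}[Quillen; \cite{Gra}, {\cite[V.7.1 and V.8.1]{Wei}}]\label{quillen}
The sequence
\[\Omega^\infty K(\cN_0)\to\Omega^\infty K(R[s])\to\Omega^\infty K(R[s^{\pm1}])\]
is a homotopy fibre sequence, and $\pi_n\Nil(R)\cong NK_{n+1}(R)$ for $n\geq0$.
\end{theorem}

\subsection{Notation and conventions}
Homotopies between simplicial maps are taken after geometric realization, and $[D,Y]$ is the set of free homotopy classes.

Let $\cB$ be a small additive category. A cycle in $\cB$ is \emph{nilpotent} if $s$ is nilpotent on it. This can be tested at any one vertex, because $s^{k+1}$ at one vertex factors through $s^k$ at any other. Hence the nilpotent cycles form a union of components
\[\Phi(\cB)\subseteq\Ncy\cB.\]
We put $\Phi=\Phi(\cP)$, and we write $\cN_n\subseteq\cP_n$ for the full subcategory of nilpotent cycles. A sequence of cycles is \emph{exact} if it is split exact in $\cB$ at each vertex; the splittings need not respect the structure maps. This makes $\cN_\bullet$ and $\cP_\bullet$ simplicial exact categories.

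A \emph{family} over a simplicial set $D$ is a map $X\colon D\to\Ncy\cB$, and $[X]$ is its homotopy class. A morphism of families consists of maps $X_v\to Y_v$, one for each vertex $v$ of $D$, which give a morphism of cycles on every simplex. An isomorphism of families is a family in the category of isomorphisms of $\cB$, so isomorphic families are homotopic by Lemma \ref{invariance}(1). The constant family at an endomorphism $M$ is denoted by $\underline M$; its chains consist of identities and its return maps are $s$. Direct sum makes $\Ncy\cB$ and $\Phi(\cB)$ homotopy associative and commutative $H$-spaces, whose operation we write as $+$.

\section{Construction of the homotopies}\label{s2}

In this section we prove additivity. We first describe a way of producing homotopies between maps into a cyclic nerve.

\subsection{Periodic posets}

\begin{lemma}\label{carrier}
Let $W^\bullet$ be a cosimplicial simplicial set with each $W^n$ weakly contractible, and let $u,v\colon\Delta^\bullet\to W^\bullet$ be cosimplicial maps. Let $D$ and $Y$ be simplicial sets. Suppose that each $X\in D_n$ is given a map $h_X\colon W^n\to Y$, such that $h_{\alpha^*X}=h_X\alpha_*$ for all $\alpha\colon[m]\to[n]$. Then the two maps $D\to Y$ given by $X\mapsto h_Xu$ and $X\mapsto h_Xv$ are homotopic.
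\end{lemma}

\begin{proof}
Let $H_0$ and $H$ be the homotopy colimits, over the category of simplices $\Delta/D$, of the functors sending $X\in D_n$ to $\Delta^n$ and to $W^n$. The maps $u,v\colon H_0\to H$ agree after composition with the weak equivalence $H\to N(\Delta/D)$, so they are homotopic. The $h_X$ define a map $h\colon H\to Y$. The composites $hu$ and $hv$ are the two maps of the statement, precomposed with the weak equivalence $H_0\to D$.
\end{proof}

Let $\Pi$ be a poset with an automorphism $T$. We write $L(\Pi)$ for the simplicial set whose $m$-simplices are the equivariant monotone maps $\LL_m\to\Pi$, that is, the sequences
\[p_0\leq\dots\leq p_m\leq Tp_0.\]
A functor $Y\colon\Pi\to\cC$ with $YT=Y$ induces a map $L(\Pi)\to\Ncy\cC$. We need the posets
\[\Pi^n=\{(p,q)\in\LL_n\times\LL_n : q\leq p\},\]
with the product order and the diagonal action of $T$. They are cosimplicial in $n$.

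\begin{lemma}\label{contractible}
The simplicial set $L(\Pi^n)$ is weakly contractible.
\end{lemma}

\begin{proof}
Identify $\LL_n$ with $\Z$, so that $Tp=p+n+1$. Then $L(\LL_n)$ is the ordered simplicial complex which is the union of the simplices $\sigma_k=\{k,\dots,k+n+1\}$, $k\in\Z$. The simplex $\sigma_{k+1}$ meets $\sigma_j\cup\dots\cup\sigma_k$ in a single nonempty face, so these finite unions are contractible, and so is $L(\LL_n)$. The map $(p,q)\mapsto(p,\min(p,q))$ is an equivariant monotone retraction of $\LL_n\times\LL_n$ onto $\Pi^n$. Hence $L(\Pi^n)$ is a retract of $L(\LL_n)\times L(\LL_n)$.
\end{proof}

\subsection{Additivity}
Let $\cB$ be a small additive category. Let $\cT$ be the category whose objects are the pairs $(M',M'')$ of objects of $\cB$ and whose morphisms are the maps $M'\oplus M''\to N'\oplus N''$ with zero component $M'\to N''$. A cycle $X$ in $\cT$ consists of two cycles $X',X''$ in $\cB$ and $T$-invariant off-diagonal entries $b_{pq}\colon X''_p\to X'_q$ with
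\begin{equation}\label{cocycle}
b_{pp}=0,\qquad b_{pr}=x'_{qr}b_{pq}+b_{qr}x''_{pq}\quad\text{for }p\leq q\leq r.
\end{equation}

\begin{construction}\label{delay}
For an $n$-cycle $X$ in $\cT$, we define a functor $Y_X\colon\Pi^n\to\cT$. On objects, $Y_X(p,q)=(X'_p,X''_q)$. The arrow $(p,q)\leq(p',q')$ is sent to
\[\begin{pmatrix}x'_{pp'}&b_{pp'}\,x''_{qp}\\0&x''_{qq'}\end{pmatrix}.\]
Identities are preserved because $b_{pp}=0$. For $(p,q)\leq(p',q')\leq(p'',q'')$, the composite has the off-diagonal entry
\[x'_{p'p''}b_{pp'}x''_{qp}+b_{p'p''}x''_{q'p'}x''_{qq'}
=\bigl(x'_{p'p''}b_{pp'}+b_{p'p''}x''_{pp'}\bigr)x''_{qp}=b_{pp''}x''_{qp},\]
by \eqref{cocycle}. So $Y_X$ is a functor. It is $T$-invariant, and $Y_{\alpha^*X}=Y_X\alpha_*$.
\end{construction}

Let $E''$ and $E'$ be the unions of components of $\Ncy\cT$ on which $X''$ and $X'$, respectively, are nilpotent.

\begin{theorem}\label{additivity}
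The maps
\[\rho\colon E''\to\Ncy\cB\times\Phi(\cB),\qquad\rho\colon E'\to\Phi(\cB)\times\Ncy\cB\]
given by $X\mapsto(X',X'')$ are weak equivalences.
\end{theorem}

\begin{proof}
The second statement is the first one for $\cB^{\mathrm{op}}$, since passing to the opposite category reverses the order of the vertices in the cyclic nerve. We prove the first.

Let $\sigma$ be the section of $\rho$ given by $b=0$. Let $E_k\subseteq E''$ be the simplicial subset on which $s^k=0$ on $X''$, so that $E''$ is the increasing union of the $E_k$. We apply Lemma \ref{carrier} to $D=E_k$, to $W^n=L(\Pi^n)$ and to the maps $h_X$ induced by $Y_X$. For $u$ and $v$ we take the $n$-simplices of $L(\Pi^n)$ given by
\[u(p)=(p,p),\qquad v(p)=(p,T^{-k}p).\]
Then $h_Xu=X$, while $h_Xv$ is obtained from $X$ by replacing $b_{pq}$ with $b_{pq}s^k=0$. Hence the inclusion $E_k\to E''$ is homotopic to the restriction of $\sigma\rho$.

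Every sphere and every homotopy in $E''$ lies in some $E_k$. It follows that $\sigma\rho$ is the identity on $\pi_0$ and is injective on all homotopy groups. At a base point in the image of $\sigma$ it induces idempotent endomorphisms of the homotopy groups, and an injective idempotent is the identity. Thus $\sigma\rho$ is a weak equivalence. Since $\rho\sigma=\id$, so is $\rho$.
\end{proof}

\begin{coro}\label{sum}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of families over $D$, with $X'$ or $X''$ nilpotent. Then $[X]=[X']+[X'']$.
\end{coro}

\begin{proof}
Choose a splitting at each vertex of $D$. This gives a map from $D$ to $E'$ or $E''$, whose composite with the map induced by $\oplus\colon\cT\to\cB$ is isomorphic to $X$. By the theorem, the identities of $E'$ and $E''$ are homotopic to $\sigma\rho$.
\end{proof}

For $M\in\cP$ and $k\geq1$, let $J_k(M)$ be the module $M^k$ with $s(m_1,\dots,m_k)=(m_2,\dots,m_k,0)$.

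\begin{coro}\label{grouplike}
The monoid $\pi_0\Phi$ is a group, in which $[J_k(M)]=0$. In particular, translation by any point of $|\Phi|$ is a homotopy equivalence.
\end{coro}

\begin{proof}
The $1$-cycle $0\to M\to0$ joins $(M,0)$ to the zero object. As $J_k(M)$ is an iterated extension of copies of $(M,0)$, its class vanishes by Corollary \ref{sum}. If $s^k=0$ on $X$, the map $J_k(X)\to X$ sending $(m_i)$ to $\sum_i s^{k-i}m_i$ is $R[s]$-linear and split surjective over $R$. Its kernel is nilpotent, and is an inverse for $X$ in $\pi_0\Phi$.
\end{proof}

\section{The space of nilpotent cycles}\label{s3}

We now identify $\Phi$. We first compute the realization of the $K$-theory of cycles, and then show that passing to $K$-theory does not change $\Phi$.

\subsection{The $K$-theory of cycles}
Let $\cE_\bullet$ be either $\cN_\bullet$ or $\cP_\bullet$. Evaluation at the vertices gives exact functors $\cE_n\to\cP^{n+1}$, which are simplicial in $n$. Each of them has an exact section, given by cycles with zero structure maps. Let $\widetilde K(\cE_n)$ be the fibre of $K(\cE_n)\to K(R)^{n+1}$. Its homotopy groups are the subgroups of $K_*(\cE_n)$ on which all the evaluations $\mathrm{ev}_i$ vanish.

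For $\cN_1$, the following lemma is a case of the Nil--Nil theorem of Davis--Khan--Ranicki \cite{DKR}.

\begin{lemma}\label{constant}
The degeneracy $\widetilde K(\cE_0)\to\widetilde K(\cE_n)$ is an equivalence for all $n$.
\end{lemma}

\begin{proof}
Fix $n\geq1$. Let $d\colon\cE_n\to\cE_{n-1}$ be the face omitting $X_n$ and let $e\colon\cE_{n-1}\to\cE_n$ be the degeneracy repeating $X_{n-1}$, so that $de=\id$. Let $\epsilon\colon\cP\to\cN_n$ send $M$ to the cycle with $M$ at the vertex $n$ and zero elsewhere.

For $X\in\cE_n$, define a cycle $Y$ by replacing $X_n$ with $X_{n-1}\oplus X_n$. The map $Y_{n-1}\to Y_n$ is the inclusion of the first summand, and the return map is $(y,y')\mapsto w(x_{n-1,n}y+y')$. There are natural exact sequences
\[0\to edX\to Y\to\epsilon(X_n)\to0,\qquad 0\to\epsilon(X_{n-1})\to Y\to X\to0,\]
where the last map is $(y,y')\mapsto x_{n-1,n}y+y'$ at the vertex $n$. In particular $Y\in\cE_n$. Quillen's additivity theorem gives
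\[\id=ed+\epsilon\,\mathrm{ev}_n-\epsilon\,\mathrm{ev}_{n-1}\]
on $K_*(\cE_n)$. Hence $ed=\id$ on $\pi_*\widetilde K(\cE_n)$, and $e\colon\widetilde K(\cE_{n-1})\to\widetilde K(\cE_n)$ is an equivalence.
\end{proof}

\begin{coro}\label{pushout}
The map $K(\cN_0)\to|K(\cN_\bullet)|$ induces an equivalence $\Nil(R)\simeq|K(\cN_\bullet)|$, and the square
\[\begin{tikzcd}
K(\cN_0)\arrow[r]\arrow[d]&K(\cP_0)\arrow[d]\\
{|K(\cN_\bullet)|}\arrow[r]&{|K(\cP_\bullet)|}
\end{tikzcd}\]
is a homotopy pushout.
\end{coro}

\begin{proof}
The simplicial spectrum $K(R)^{\bullet+1}$ has an extra degeneracy, so its realization is zero. By the lemma, $\widetilde K(\cN_0)\to|K(\cN_\bullet)|$ is an equivalence. The two faces of $\epsilon\colon\cP\to\cN_1$ are $z$ and $0$, so the map $K(\cN_0)\to|K(\cN_\bullet)|$ factors through $\Nil(R)$. As $z$ is a section of the evaluation, $\widetilde K(\cN_0)\to\Nil(R)$ is an equivalence too. This proves the first claim.

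The cofibre of $K(\cN_n)\to K(\cP_n)$ is that of $\widetilde K(\cN_n)\to\widetilde K(\cP_n)$, which is constant in $n$ by the lemma. Therefore the two rows of the square have equivalent cofibres.
\end{proof}

\subsection{Delooping}

\begin{theorem}\label{nil}
The natural map
\[\Phi=\ob\cN_\bullet\longrightarrow\Omega^\infty|K(\cN_\bullet)|\simeq\Omega^\infty\Nil(R)\]
is a weak equivalence.
\end{theorem}

\begin{proof}
Consider the additive category $S_m\cP$ of flags $0=M_0\subseteq M_1\subseteq\dots\subseteq M_m$ of direct summands, with chosen subquotients. We claim that the subquotients $M_k/M_{k-1}$ define a weak equivalence
\begin{equation}\label{segal}
\Phi(S_m\cP)\longrightarrow\Phi^m.
\end{equation}
For a flag $M$, let $\tau_kM$ be the flag with terms $M_{\min(i,k)}$. For $Q\in\cP$, let $e_k(Q)$ be the flag which is $0$ before position $k$ and $Q$ from position $k$ on. There are natural sequences
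\[0\to\tau_{k-1}M\to\tau_kM\to e_k(M_k/M_{k-1})\to0,\]
and each is split in $S_m\cP$ by a section of $M_k\to M_k/M_{k-1}$. By Corollary \ref{sum} for $\cB=S_m\cP$, the identity of $\Phi(S_m\cP)$ is homotopic to the map induced by $M\mapsto\bigoplus_ke_k(M_k/M_{k-1})$. So $(Q_k)\mapsto\bigoplus_ke_k(Q_k)$ is a left homotopy inverse of \eqref{segal}. It is a right homotopy inverse by Lemma \ref{invariance}(1), and the claim follows.

Thus $\Phi(S_\bullet\cP)$ is a simplicial space with a point in degree $0$ which satisfies the Segal condition. The resulting multiplication on $\Phi$ is direct sum, and it is grouplike by Corollary \ref{grouplike}. By \cite[Proposition 1.5]{Seg}, the map
\[|\Phi|\longrightarrow\Omega|\Phi(S_\bullet\cP)|\]
is a weak equivalence.

A nilpotent $n$-cycle of flags is the same thing as a flag of nilpotent $n$-cycles, that is, $\Phi(S_m\cP)_n=\ob S_m\cN_n$. Realize first in the direction $m$ and use \eqref{sdot}. Since $\Omega^\infty$ commutes with realizations of connective spectra, we obtain
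\[|\Phi(S_\bullet\cP)|\simeq\Omega^\infty\Sigma|K(\cN_\bullet)|.\]
Looping gives the map of the statement.
\end{proof}

\section{The fibre sequence}\label{s4}

Fix an endomorphism $P\in\cP_0$. In this section we show that the homotopy fibre of $\gamma$ over $P$ is equivalent to $\Phi$.

\subsection{Marked cycles}

\begin{deff}
A \emph{marking} of an $n$-cycle $X$ in $\cP$ consists of $R[s^{\pm1}]$-linear isomorphisms $\phi_i\colon G(P)\to G(X_i)$ such that $\phi_j=G(x_{ij})\phi_i$ for $0\leq i\leq j\leq n$. The marked cycles form a simplicial set $F_P$.
\end{deff}

The map $F_P\to\Ncy\cP$ is the pullback along $\gamma$ of the covering $N(P/\cG)\to N\cG$, whose total space is contractible. Hence $F_P$ is the homotopy fibre of $\gamma$ over $P$. Markings can be transported along shift equivalences, and in particular along the inclusion of $X$ into its sum with a nilpotent cycle. So direct sum defines a map $F_P\times\Phi\to F_P$. Acting on the vertex $(P,\id)$ gives
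\[\iota\colon\Phi\longrightarrow F_P,\qquad N\longmapsto\underline P\oplus N.\]

\begin{lemma}\label{marked}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of families over $D$.
\begin{enumerate}
\item If $X''$ is nilpotent and $X',X$ are compatibly marked, then $[X]=[X']+[X'']$ in $[D,F_P]$.
\item If $X'$ is nilpotent and $X,X''$ are compatibly marked, then $[X]=[X'']+[X']$ in $[D,F_P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Isomorphic marked families are homotopic, since the marking can be transported over the homotopy of Lemma \ref{invariance}(1). For (1), we may therefore assume that the sequence is given by a map to the simplicial set $E''_P$ of simplices of $E''$ with a marking of $X'$. The map $\rho\colon E''_P\to F_P\times\Phi$ is a pullback of the weak equivalence of Theorem \ref{additivity} along a covering, so it is a weak equivalence. It has the section $\sigma$, whence $\sigma\rho\simeq\id$. Compose with the map $E''_P\to F_P$ given by the middle term. The proof of (2) is the same, with $E'$.
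\end{proof}

\subsection{The cylinder}
The following construction uses a companion matrix, as in Higman's linearization trick. The point is that it is strictly simplicial.

\begin{construction}\label{cylinder}
Let $D\subseteq F_P$ be a finite simplicial subset and let $(X,\phi)$ be the tautological marked family over $D$. By \eqref{hom}, there are an integer $j\geq1$ and, for each vertex $v$ of $D$, $R[s]$-linear maps
\[f_v\colon P\to X_v,\quad g_v\colon X_v\to P\qquad\text{with}\qquad G(f_v)=s^j\phi_v,\quad G(g_v)=s^j\phi_v^{-1}.\]
For each edge of $D$, with chain $x\colon X_v\to X_{v'}$, consider the equations
\begin{equation}\label{fg}
xf_v=f_{v'},\qquad g_{v'}x=g_v,\qquad g_vf_v=s^{2j}.
\end{equation}
They hold after applying $G$, and there are finitely many of them. By \eqref{hom} they hold on the nose once we multiply all the $f_v$ and $g_v$ by a sufficiently high power of $s$ and increase $j$ accordingly. We do so, and put $k=2j$.

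Define a family $Z$ over $D$ as follows. On an $n$-simplex, its objects are $Z_i=X_i\oplus P^k$, its chain consists of the maps $x_{ii'}\oplus\id$, and its return map is
\[(y,p_1,\dots,p_k)\longmapsto(wy,\ p_2,\dots,p_k,\ g_ny).\]
This is compatible with every $\alpha\colon[m]\to[n]$, because $g_nx_{\alpha(m),n}=g_{\alpha(m)}$. The projection onto $X$ gives an exact sequence of families
\begin{equation}\label{first}
0\to\underline{J_k(P)}\to Z\to X\to0.
\end{equation}

Next, define $\mu_i\colon P\to Z_i$ by
\[\mu_i(p)=(f_ip,\ p,\ sp,\dots,s^{k-1}p).\]
These maps commute with the chains by \eqref{fg}. They also commute with the return maps: we have $wf_n=wx_{0n}f_0=f_0s$ and $g_nf_n=s^k$, so the return map of $Z$ sends $\mu_n(p)$ to $\mu_0(sp)$. Each $\mu_i$ is split injective over $R$, with retraction the coordinate $p_1$. Choosing a cokernel at each vertex, we obtain a second exact sequence of families
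\begin{equation}\label{second}
0\to\underline P\xrightarrow{\ \mu\ }Z\to\delta\to0.
\end{equation}
The composite of $\mu$ with $Z\to X$ is $f$. As $f$ and $Z\to X$ are shift equivalences, so is $\mu$. Hence $G(\delta)=0$, that is, $\delta$ is a map $D\to\Phi$.
\end{construction}

\begin{lemma}\label{inverse}
Let $\Phi'\subseteq\Phi$ and $D\subseteq F_P$ be finite simplicial subsets with $\iota(\Phi')\subseteq D$. There is a map $\delta\colon D\to\Phi$ such that
\begin{enumerate}
\item $\iota\delta$ is homotopic to the inclusion $D\to F_P$;
\item $\delta\iota|_{\Phi'}$ is homotopic to the inclusion $\Phi'\to\Phi$ followed by a translation.
\end{enumerate}
\end{lemma}

\begin{proof}
We take for $\delta$ the map of Construction \ref{cylinder}. Mark $Z$ by means of \eqref{first}. The marking which $\mu$ then induces on $\underline P$ is $s^{-j}$. Lemma \ref{marked} and Corollary \ref{grouplike} give
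\[[X]=[X]+[\underline{J_k(P)}]=[Z]=[(\underline P,s^{-j})]+[\delta]\qquad\text{in }[D,F_P].\]
For any marking $\psi$ of $P$, the $1$-cycle $P\xrightarrow{s}P\xrightarrow{\id}P$ gives an edge of $F_P$ from $(P,\psi)$ to $(P,s\psi)$. So $(P,s^{-j})$ lies in the component of $(P,\id)$, and (1) follows.

Let $N$ be a vertex of $\Phi'$. At the vertex $\iota(N)=P\oplus N$, the maps $f$ and $g$ agree after applying $G$ with $s^j$ times the inclusion of $P$ and $s^j$ times the projection onto $P$. Multiplying once more by a power of $s$, we can assume from the start that they are equal to these maps, for every vertex of $\Phi'$. Then over $\Phi'$ the family $Z$ is the direct sum of the tautological family $N$ and a constant family, namely the cylinder of $P$ with $f=g=s^j$. The map $\mu$ lands in the constant summand. Hence $\delta\iota$ is isomorphic to the sum of $N$ and a constant nilpotent family, which proves (2).
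\end{proof}

\subsection{The fibres}

\begin{theorem}\label{fibre}
For every $P\in\cP_0$, the map $\iota\colon\Phi\to F_P$ is a weak equivalence.
\end{theorem}

\begin{proof}
Suppose that two maps from a sphere or a point to $|\Phi|$ become homotopic in $|F_P|$. Choose finite subsets $\Phi'$ and $D$ carrying the maps and the homotopy. By Lemma \ref{inverse}(2) the maps are homotopic after a translation, and hence homotopic by Corollary \ref{grouplike}. So $\iota$ is injective on $\pi_0$ and on all homotopy groups. By Lemma \ref{inverse}(1) it is also surjective on $\pi_0$.

Fix a vertex $N$ of $\Phi$, put $y=\iota(N)$, and let $I_n\subseteq\pi_n(F_P,y)$ be the image of $\pi_n(\Phi,N)$. Let $D$ be a finite connected subset containing $y$. The vertex $\delta(y)$ lies in the component of $N$, by the injectivity on $\pi_0$. So Lemma \ref{inverse}(1) shows that the image of $\pi_n(D,y)$ lies in $c\cdot I_n$ for some $c\in\pi_1(F_P,y)$.

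The group $I_1$ is abelian, because $\Phi$ is an $H$-space. Any two elements of $\pi_1(F_P,y)$ lie in a common conjugate of $I_1$, so they commute. Thus $\pi_1(F_P,y)$ is abelian and equal to $I_1$. It follows that every $I_n$ is stable under the action of $\pi_1(F_P,y)$, and therefore $I_n=\pi_n(F_P,y)$.
\end{proof}

\section{The cartesian square}\label{s5}

\subsection{The homotopy type}
Recall that $C(R)$ is the cofibre of the composite $K(R)\xrightarrow{z}K(\cN_0)\to K(R[s])$. Since $G$ vanishes on $\cN_0$, localization induces a map $C(R)\to K(R[s^{\pm1}])$.

\begin{theorem}\label{square}
There is a homotopy cartesian square
\[\begin{tikzcd}
\SSE(R)\arrow[r]\arrow[d,"\gamma"']&\Omega^\infty C(R)\arrow[d]\\
\SE(R)\arrow[r,"{[G(-)]}"]&\Omega^\infty K(R[s^{\pm1}]).
\end{tikzcd}\]
\end{theorem}

\begin{proof}
Let $\cH$ be the exact category of $R[s^{\pm1}]$-modules with a finite resolution by finitely generated projectives. In this proof, let $\cH_n$ denote the category of strings of $n$ isomorphisms in $\cH$. It is equivalent to $\cH$. The functor $G$ gives a simplicial exact functor $\cP_\bullet\to\cH_\bullet$ which vanishes on $\cN_\bullet$. We obtain a commutative square of $E_\infty$-spaces under direct sum,
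\[\begin{tikzcd}
{|i\cP_\bullet|}\arrow[r]\arrow[d]&\Omega^\infty|K(\cP_\bullet)|\arrow[d]\\
{|i\cH|}\arrow[r]&\Omega^\infty K(R[s^{\pm1}]).
\end{tikzcd}\]
By Lemma \ref{invariance}(2), its left vertical map is $\gamma$ followed by the inclusion of $|\cG|$ as a union of components of $|i\cH|$.

Now take the homotopy pushout of the maps $K(\cN_0)\to K(\cP_0)\to K(R[s])$ along the map $K(\cN_0)\to|K(\cN_\bullet)|$. By Corollary \ref{pushout}, the result is
\[\Nil(R)\longrightarrow|K(\cP_\bullet)|\longrightarrow C(R).\]
The map $|K(\cP_\bullet)|\to K(R[s^{\pm1}])$ is induced by localization on $K(\cP_0)$ and by zero on $|K(\cN_\bullet)|$, so it factors through $C(R)$. This defines the square of the statement, as a square of $E_\infty$-spaces.

The maps $\Nil(R)\to C(R)$ and $K(\cN_0)\to K(R[s])$ have the same cofibre. By Theorem \ref{quillen}, the map from this cofibre to $K(R[s^{\pm1}])$ is injective on $\pi_0$ and bijective on the higher homotopy groups. Consequently
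\begin{equation}\label{right}
\Omega^\infty\Nil(R)\to\Omega^\infty C(R)\to\Omega^\infty K(R[s^{\pm1}])
\end{equation}
is a homotopy fibre sequence. On the vertical fibres over $0$, our square therefore induces the map $\Phi\to\Omega^\infty\Nil(R)$, which is an equivalence by Theorem \ref{nil}.

For a map of $E_\infty$-spaces, the fibre over $0$ acts on every other fibre, and this action is natural. Consider the vertical fibres over $P$ and over $[G(P)]$. On the left, acting on the point $(P,\id)$ is an equivalence by Theorem \ref{fibre}. On the right, acting on its image is an equivalence because \eqref{right} comes from a map of spectra. So the square induces an equivalence on these fibres as well, and it is cartesian.
\end{proof}

\subsection{The homotopy groups}
For a square matrix $A$, let $\partial_A$ be the composite
\[\Aut G(A)\to K_1(R[s^{\pm1}])\to K_0(\cN_0)\to\pi_0\Nil(R)\cong NK_1(R),\]
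where the first map takes the class of an automorphism and the second is the boundary map of the sequence in Theorem \ref{quillen}.

\begin{coro}\label{groups}
Let $A$ be a square matrix over a ring $R$.
\begin{enumerate}
\item For $n\geq2$, one has $\pi_n(\SSE(R),A)\cong NK_{n+1}(R)$.
\item There is an exact sequence
\[0\to NK_2(R)\to\pi_1(\SSE(R),A)\to\Aut G(A)\xrightarrow{\ \partial_A\ }NK_1(R),\]
in which $NK_2(R)$ is central in $\pi_1(\SSE(R),A)$.
\item The assignment $N\mapsto A\oplus N$ induces a bijection from the cokernel of $\partial_A$ to the set of strong shift equivalence classes within the shift equivalence class of $A$.
\end{enumerate}
\end{coro}

\begin{proof}
The component of $A$ in $\SE(R)$ is $B\Aut G(A)$. Take the long exact sequence of $\gamma$, and use Theorems \ref{nil}, \ref{fibre} and \ref{quillen} to identify the homotopy groups of the fibre. By Theorem \ref{square}, the group $\Aut G(A)$ acts on $\pi_0$ of the fibre by translation along the boundary map of \eqref{right}, which gives $\partial_A$ up to sign. Finally, the image of $\pi_1\Phi$ is central because $N\mapsto A\oplus N$ extends to the map $\oplus\colon\Ncy\cP\times\Phi\to\Ncy\cP$.
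\end{proof}

Comparing (3) with the bijection of \cite{BS}, which is given by the same assignment, shows that the elementary stabilizer $E(A,R)$ of Boyle--Schmieding is the image of $\partial_A$.

\begin{coro}\label{criterion}
The map $\gamma\colon\SSE(R)\to\SE(R)$ is a homotopy equivalence if and only if $NK_n(R)=0$ for all $n\geq1$. In particular, it is a homotopy equivalence for every regular Noetherian ring. The components of $\SSE(R)$ are aspherical if and only if $NK_n(R)=0$ for all $n\geq3$.
\end{coro}

\begin{proof}
Every homotopy fibre of $\gamma$ is $\Omega^\infty\Nil(R)$, which gives the first statement. The groups $NK_n$ of a regular Noetherian ring vanish by \cite{Qui}. The last statement is Corollary \ref{groups}(1).
\end{proof}

\begin{example}\label{examples}\hfill
\begin{enumerate}
\item The map $\gamma$ is a homotopy equivalence for Dedekind domains, for the polynomial rings $\Z[t_1,\dots,t_d]$ and for the group rings $\Z[\Z^d]$.
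\item Let $R=\Z[C_2]$. Then $NK_1(R)=0$, while $NK_2(R)$ is an infinite-dimensional vector space over $\mathbb F_2$; see \cite{WeiNK}. So shift equivalence and strong shift equivalence coincide over $R$, but for every $A$ the group $\pi_1(\SSE(R),A)$ is a central extension of $\Aut G(A)$ by an infinite group.
\item Let $R=\Q[\varepsilon]/(\varepsilon^2)$. For a regular Noetherian commutative $\Q$-algebra $B$, there is a natural isomorphism $K_n(B[\varepsilon]/(\varepsilon^2),(\varepsilon))\cong\bigoplus_{m\geq0}\Omega_{B/\Q}^{n-1-2m}$; see \cite{Hes}. Taking $B=\Q[t]$ and $B=\Q$, we find that $NK_n(R)$ is $t\Q[t]$ for odd $n\geq1$ and $\Q[t]\,dt$ for even $n\geq2$. Hence every component of $\SSE(R)$ has infinite homotopy groups in all positive degrees.
\end{enumerate}
\end{example}

\begin{rmk}
Our results concern rings. The proof of Theorem \ref{additivity} involves no subtraction, but the kernel in Corollary \ref{grouplike} and the cokernel in \eqref{second} do. We make no claim about the homotopy type of Wagoner's space over the semiring of nonnegative integers.
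\end{rmk}

\end{document}
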